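\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Sl}{{\mathcal S}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Mmd}{\R^{m\times d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ol}{\overline}
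\newcommand{\dist}{{\rm dist}}
\newcommand{\Diss}{{\rm Diss}}

\title[Complete Young measures and quasistatic evolution]
{Complete Young measures and the relaxation of nonconvex quasistatic evolution problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Young measure forgets the geometry of the oscillations it describes, and therefore does not determine how a microstructure can evolve. We prove that the missing information can always be stored in countably many auxiliary gradient fields. Up to a subsequence, every tight sequence can be enlarged in this way so that its Young measure becomes complete: any further oscillation of gradients which is compatible with one generating sequence is compatible with all of them. We apply this result to rate independent problems with arbitrary nonconvex vectorial energies of $p$-growth, without regularization. The limits of approximate quasistatic evolutions turn out to be exactly the compatible systems of gradient Young measures, with hidden variables, that satisfy the energy balance and are stable against all gradient Young measure competitors. In particular, such systems exist.
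\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} Young measures, quasistatic evolution, relaxation, microstructure, homogenization, rigidity

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 49J45, 28A33, 74N15, 74Q10
}
\tableofcontents

\section{Introduction}

Many rate independent models of phase transformations, plasticity, and damage involve a displacement $u$, an internal variable $z$, a stored energy $\int W(\nabla u,z)\,dx$, and a dissipation distance $\int H(z_0,z_1)\,dx$. In the energetic formulation (see, e.g., \cite{MTL}) a quasistatic evolution is defined by two conditions, global stability and energy balance. If $W$ is not convex and the energy contains no gradient of $z$, the approximate solutions may develop finer and finer oscillations. The relaxation problem, discussed by Mielke in \cite{Mie}, asks for a larger space in which their limits are again characterized by stability and energy balance.

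To study problems of this kind, Dal Maso, DeSimone, Mora, and Morini introduced in \cite{DDMM} the compatible systems of Young measures, which record the joint oscillations at different times and thereby give a meaning to the dissipation. They used them in \cite{DDMM2} to relax a model of plasticity with softening. Other models with a special structure were relaxed in \cite{The}, \cite{Con-The}, and \cite{Fra-Gar}, and an abstract criterion, which requires the construction of joint recovery sequences, was given in \cite{MRS}. The results closest to ours are those of Fiaschi \cite{Fia} on general nonconvex energies and of Fiaschi, Knees, and Stefanelli \cite{FKS} on damage. They provide systems of Young measures which are stable with respect to a restricted class of competitors and satisfy an energy inequality.

The obstruction to a full result is the following. The natural competitors for a Young measure $\nu$ are the joint gradient Young measures having $\nu$ as a marginal. Each of them is generated by some sequence, but this need not be the sequence produced by the approximation scheme. Two laminates with different normals have the same Young measure and react differently to the same load, and the knowledge of the past does not help (Remark~\ref{example}). For related reasons Garroni and Larsen \cite{Gar-Lar} impose minimality on the generating sequences, and not on their limits. The difficulty of restarting an evolution from a relaxed state is discussed in \cite{Con-Ort} and in the recent paper \cite{Ort}, where relaxed solutions are defined as limits of approximate ones and are identified in a reduced model of simple shear.

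In this paper we remove this obstruction without leaving the class of Young measures. We add to the given sequence countably many bounded sequences of gradients, called probes, whose values play the role of hidden variables. The Young measure of the probes is called complete if every joint gradient Young measure that can be generated along one of its generating sequences can be generated along each of them (Definition~\ref{defcomplete}). Our main result (Theorem~\ref{completion}) states that {\em every\/} tight sequence has a subsequence which is, in the limit, a function of a family of probes with a complete Young measure. No periodicity, stationarity, or separation of scales is assumed. A single Young measure then determines the limit behaviour of all nonconvex vectorial integral functionals built on the given microstructure (Remark~\ref{gluing}).

The second result (Theorem~\ref{evolution}) solves the relaxation problem for continuous energies with growth $p>1$, in any dimension $d\ge2$ and with no convexity assumption. We consider compatible systems of gradient Young measures that contain hidden variables, are stable against all gradient Young measure competitors, and satisfy the energy balance. We prove that approximate quasistatic evolutions accumulate at such systems, that every such system is a limit of approximate evolutions, and that an evolution can be started from any stable state. We do not treat linear growth, which is allowed in \cite{DDMM}, nor constraints on the determinant.

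The difficult point in Theorem~\ref{completion} is that a Young measure must certify a lower bound for a nonconvex problem, that is, the {\em absence\/} of good competitors. In convex problems the stress field does this by duality. In the general case we show that a certain gradient Young measure can be generated only by packings of cubes (Theorem~\ref{rigidity}), so that probes can record the geometry at any single scale, even when this scale varies from point to point. The oscillations that are spread over unboundedly many scales cannot be recorded in this way. However, a stopping time argument splits them into pieces of small amplitude, whose effect on the energy is quadratic and depends only on Fourier multipliers (Theorem~\ref{invariance}).

Several ideas come from elsewhere. Completeness is suggested by Robinson's notion of model completeness \cite{Rob}. The description of patterns at a prescribed scale by Young measures is due to Alberti and M\"uller \cite{Alb-Mue}, and the quadratic term just mentioned is that of Tartar's small amplitude homogenization \cite{Tar}. We also use subadditive Dirichlet problems as in \cite{DM-Mod}, random lattices of cubes as in \cite{NTV}, and a separation argument as in \cite{Kin-Ped}.

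\section{Complete Young measures}

Throughout the paper $\Om\subset\R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary. To simplify the notation we suppose that $|\Om|=1$. The mean value of a function $f$ on a set $Q$ is denoted by $(f)_Q$.

A Young measure with values in a Polish space $S$ is a probability measure $\mu$ on $\Om{\times}S$ whose first marginal is the Lebesgue measure. It is generated by $y_k\colon\Om\to S$ if the images of the Lebesgue measure under $x\mapsto(x,y_k(x))$ converge narrowly to $\mu$. We write $\langle f,\mu\rangle:=\int f\,d\mu$. The sequence $y_k$ is tight if its laws are tight.

\begin{definition}
A {\em family of probes\/} is a sequence $w_k=(w_k^j)_{j\in\N}$, where $w_k^j\in W^{1,\infty}_0(\Om)$, $|\nabla w^j_k|\le1$, and $w^j_k\to0$ uniformly as $k\to\infty$ for every $j$. Thus $\nabla w_k$ takes values in the compact metrizable space $\Xi:=(\ol B_1)^\N$, whose coordinates are called {\em hidden variables\/}. For $1<p<\infty$, a {\em $p$-oscillation\/} is a sequence $v_k\wto0$ in $W^{1,p}(\Om;\R^m)$ with $|\nabla v_k|^p$ equi-integrable.
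\end{definition}

\begin{definition}\label{defcomplete}
A Young measure $\mu$ generated by the gradients of a family of probes is {\em complete\/} if the following holds for every $m\ge1$ and $1<p<\infty$. Let $w_k$ and $\tilde w_k$ be families of probes whose gradients generate $\mu$, and let $\tilde v_k$ be a $p$-oscillation such that $(\nabla\tilde w_k,\nabla\tilde v_k)$ generates a Young measure $\nu$. Then there exists a $p$-oscillation $v_k$ in $W^{1,\infty}_0(\Om;\R^m)$ such that $(\nabla w_k,\nabla v_k)$ generates~$\nu$.
\end{definition}

\begin{definition}
A family of probes $w_k$ {\em resolves\/} a sequence $y_k\colon\Om\to S$ if $(\nabla w_k,y_k)$ generates a Young measure concentrated on the graph of a Borel map $\Phi\colon\Om{\times}\Xi\to S$.
\end{definition}

The following completion theorem is the main result of the paper. It is proved at the end of Section~\ref{sec:inv}.

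\begin{theorem}\label{completion}
Let $y_k$ be a tight sequence of measurable functions from $\Om$ into a Polish space. Then there exist a subsequence, still denoted $y_k$, and a family of probes $w_k$ such that $w_k$ resolves $y_k$ and $\nabla w_k$ generates a complete Young measure.
\end{theorem}

\begin{remark}\label{resolved}
If $w_k$ resolves $y_k$ and $(\nabla w_k,s_k)$ generates $\nu$, then $(\nabla w_k,s_k,y_k)$ generates the image of $\nu$ under $(x,\xi,s)\mapsto(x,\xi,s,\Phi(x,\xi))$, since this is the only possible limit. Moreover, if $w_k$ resolves the $\R^n$-valued sequences $y^i_k$ and $\lim_i\limsup_k\|y_k-y^i_k\|_1=0$, then it resolves $y_k$. Indeed, the corresponding maps $\Phi_i$ form a Cauchy sequence in measure, and every limit of $(\nabla w_k,y_k)$ is concentrated on the graph of their limit.
\end{remark}

\begin{remark}\label{gluing}
Let $y_k$, $w_k$ be as in Theorem~\ref{completion} and let $f$ be continuous, with $0\le f(x,y,F)\le C(1+|F|^p)$. By Remark~\ref{resolved}, for every $u\in W^{1,p}(\Om;\R^m)$ the effective energy
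$$
\inf\Big\{\liminf_{k\to\infty}\int_\Om f(x,y_k,\nabla u+\nabla v_k)\,dx:\ v_k\text{ is a $p$-oscillation}\Big\}
$$
depends only on the Young measure of $(\nabla w_k,y_k)$. Another consequence is a gluing property: two joint gradient Young measures with a common complete marginal are marginals of a single one, because they can be generated along the same probes.
\end{remark}

\section{A probability space of sequences}

In this section we represent oscillating sequences as random variables. From now until the proof of Theorem~\ref{completion} a free ultrafilter on $\N$ is fixed, and {\em limits with respect to $k$ are taken along this ultrafilter}. When we say that $n_k\to\infty$, or $\delta_k\to0$, {\em slowly\/}, we refer to the usual diagonal argument, applied to countably many limits in $k$ that are known for each fixed $n$, or $\delta$.

Let $X$ be the ultrapower of $\Om$, endowed with the Loeb probability measure, and let $\E$ be the expectation. We use the following standard facts (see, e.g., \cite[Chapter~3]{AFHL}).
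\begin{itemize}
\item[(L1)] If the laws of $y_k\colon\Om\to S$ converge, the sequence defines a random variable $[y_k]$ on $X$ with the limit law. Every random variable with values in a Polish space has this form. The construction commutes with continuous maps and countable products, and $[y_k]=[\tilde y_k]$ if and only if $\dist(y_k,\tilde y_k)\to0$ in measure.
\item[(L2)] We have $\E|[\xi_k]|^p\le\lim_k\int|\xi_k|^p$. Every $\xi\in L^p(X)$ has a representative for which equality holds, called an {\em $L^p$-representative}. Integrals of continuous functions with $p$-growth of such representatives converge to the corresponding expectations. Sequences bounded in $L^q$, $q>p$, are $L^p$-representatives.
\item[(L3)] Given a sequence of finite partitions of $\Om$, let $\CC$ be the $\sigma$-algebra generated by the variables $[c_k]$ with $c_k$ constant on the elements of the $k$-th partition. Every $\CC$-measurable variable has such a representative, and $\E[\xi|\CC]$ is represented by the averages, on these elements, of an $L^1$-representative of~$\xi$.
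\end{itemize}
The random variable defined by the identity of $\Om$ is denoted by $x$. Thus $\E[\xi|x]$ is the weak limit of an $L^2$-representative of $\xi$, evaluated at~$x$.

\begin{definition}
Let $\G_\infty$ be the space of all $[\nabla v_k]$, with $v_k$ bounded in $W^{1,\infty}_0(\Om)$ and $v_k\to0$ uniformly. The space $\G$ of {\em gradient fields\/} is its closure in $L^2(X;\R^d)$, and $P$ is the orthogonal projection onto $\G$. Operators act on matrix fields row by row.
\end{definition}

We recall the Lipschitz truncation \cite[Proposition~A.1]{FJM} (see also \cite{Zha}): on a bounded Lipschitz domain, for every $v\in W^{1,1}$ and $R>0$ there exists $u$ with $\|\nabla u\|_\infty\le CR$ and $|\{u\ne v\}|\le CR^{-1}\int_{\{|\nabla v|>R\}}|\nabla v|$.

\begin{lemma}\label{trunc}
Let $1<p<\infty$, let $v_k$ be bounded in $W^{1,p}(\Om;\R^m)$, and assume that $G:=[\nabla v_k]$ satisfies $\E[G|x]=0$. For every $R>0$ there exists $G^R\in\G_\infty^m$ with $|G^R|\le CR$ and $\E|G^R-G|^p\le C\,\E[|G|^p1_{\{|G|\ge R\}}]$.
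\end{lemma}

\begin{proof}
Let $u_k$ be the truncation of $v_k$. As $\nabla v_k$ is an $L^1$-representative, $[\nabla u_k]$ satisfies both estimates. Up to additive constants $u_k\to u$ uniformly, and $\nabla u(x)=\E[[\nabla u_k]-G|x]$. It is enough to multiply $u_k-u$ by a cut-off function with a slowly shrinking boundary layer.
\end{proof}

\begin{remark}\label{multiplier}
Let $\xi_k\wto0$ be a bounded sequence in $L^2(\R^d;\R^d)$. By Lemma~\ref{trunc} the restrictions to $\Om$ of $\nabla\Delta^{-1}{\rm div}\,\xi_k$ define an element of $\G$. The remaining part of $\xi_k$ is divergence free, and so defines an element of $\G^\perp$. Hence $P[\xi_k]=[\nabla\Delta^{-1}{\rm div}\,\xi_k]$. Moreover $P$ vanishes on functions of $x$. The entries $P_{ab}$ of $P$ therefore act on weakly null sequences as the Fourier multipliers $\zeta_a\zeta_b/|\zeta|^2$. In particular $P$ is bounded on $L^4$, $P_{ab}=P_{ba}$, and
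\begin{equation}\label{trace}
\textstyle\sum_aP_{aa}\xi=\xi-\E[\xi|x]\qquad\text{for every }\xi\in L^2(X)\,.
\end{equation}
By the definition of $\G_\infty$ and by density, $\E[G_a\tilde G_b]=\E[G_b\tilde G_a]$ for $G,\tilde G\in\G$, and $\E f(G)\ge f(0)$ for every $G\in\G^m$ and every quasiconvex $f$ with quadratic growth.
\end{remark}

\section{The notion of grid}

In this section we describe the oscillations that take place at one scale, which may depend on the point. Let $Y:=(-\frac12,\frac12)^d$. A {\em cube\/} is a set $Q=x_Q+\ell_QY$, with $\ell_Q\in\R\setminus\{0\}$, together with its chart $\theta^Q(x):=(x-x_Q)/\ell_Q$. Note that $\ell_Q$ may be negative.

\begin{definition}
A {\em grid\/} $\alpha$ is a sequence of finite families of disjoint cubes contained in $\Om$, called {\em cells\/}, whose total measure tends to $1$ and whose maximal side tends to $0$. Let $\theta^\alpha_k:=\theta^Q$ and $\ell^\alpha_k:=|\ell_Q|$ on each cell $Q$ of the $k$-th family, and let $\theta_\alpha:=[\theta_k^\alpha]$. The $\sigma$-algebra associated with the cells by (L3) is denoted by $\CC_\alpha$, and the one generated by $\CC_\alpha$ and $\theta_\alpha$ by $\Sl_\alpha$. A variable $\xi\in L^2$ is {\em $\alpha$-fine\/} if $\E[\xi|\Sl_\alpha]=0$.
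\end{definition}

We omit $\alpha$ when possible. The variable $x$ is $\CC$-measurable, while $\theta$ is uniformly distributed on $Y$ and independent of $\CC$. So the elements of $L^2(\Sl)$ are written as $f(\theta)$, with $f\in L^2(\CC;L^2(Y))$. Let
$$
\DD_\alpha:=\{\nabla w(\theta_\alpha)+L:\ w\in L^2(\CC_\alpha;H^1_0(Y)),\ L\in\G\text{ is $\alpha$-fine}\}\,.
$$

\begin{lemma}\label{local}
For every grid the following properties hold.
\begin{itemize}
\item[(a)] If $\xi$ is fine, then $P\xi$ is fine and $P(h\xi)=hP\xi$ for every $h\in L^\infty(\Sl)$. In particular $P$ commutes with $\E[\,\cdot\,|\Sl]$.
\item[(b)] If $G\in\G$, then $\E[G|\Sl]=\nabla w(\theta)$ for some $w\in L^2(\CC;H^1(Y))$.
\item[(c)] $\DD$ is a closed subspace of $\G$, and each of its elements has an $L^2$-representative $\nabla v_k$ with $v_k\in H^1_0(Q)$ on every cell~$Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_k$ be an $L^2$-representative of a fine field $\xi$, and let $\xi_k^Q$ be its restriction to $Q$, read in the chart. By (L3) and by the compactness of the embedding of $H^1(Y)$ into $L^2(Y)$, to be fine means that
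\begin{equation}\label{fine}
\textstyle\sum_Q|Q|\,\|\xi_k^Q\|^2_{H^1(Y)^*}\to0\,.
\end{equation}
On each cell we write $\xi_k=\nabla v_k+s_k$, with $v_k\in H^1_0(Q)$ and ${\rm div}\,s_k=0$. The solution operator of this problem is compact in $L^2(Y)$, so \eqref{fine} gives $v_k/\ell_k\to0$ in $L^2$. Hence $\nabla v_k$ and $s_k$ satisfy \eqref{fine} too. Let $L:=[\nabla v_k]$ and $h_k:=c_k\chi(\theta_k)$, with $\chi\in C^\infty_c(Y)$ and $c_k$ uniformly bounded and constant on the cells. For $h:=[h_k]$ we have $hL=[\nabla(h_kv_k)]\in\G$. If $u_k$ is uniformly Lipschitz, then
$$
\sum_Q\int_Qh_ks_k\cdot\nabla u_k=-\sum_Q\int_Q(u_k-u_k(x_Q))\,\nabla h_k\cdot s_k\to0
$$
by \eqref{fine}, so that $h(\xi-L)\in\G^\perp$. Thus $P(h\xi)=hL$. By linearity and approximation this holds for every $h\in L^\infty(\Sl)$, and (a) follows.

Property (b) holds because $\G$ is orthogonal to $c\,\psi(\theta)$ whenever $c\in L^\infty(\CC)$ and $\psi\in C^\infty_c(Y;\R^d)$ is divergence free. As for (c), if $\xi\in\G$ is fine, then $\nabla v_k$ is the required representative. For $w\in C_c^\infty(Y)$ the field $c\,\nabla w(\theta)$ is represented by the gradient of $c_k\ell_Qw(\theta^Q)$. We conclude by linearity and by a diagonal argument.
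\end{proof}

\begin{remark}\label{jensen}
If $L\in\G^m$ is fine, then $1_AL\in\G^m$ for every $A\in\Sl$. By Remark~\ref{multiplier} we obtain
\begin{equation}\label{Jen}
\E[f(L)|\Sl]\ge f(0)
\end{equation}
for every quasiconvex $f$ with quadratic growth. By approximation with simple functions, $f$ may be a bounded $\Sl$-measurable random variable with values in a separable set of such integrands, for the norm $\sup|f(F)|/(1+|F|^2)$.

Given countably many $\xi\in L^2(X)$, a regular grid whose mesh tends to $0$ slowly satisfies $\E[\xi|\Sl]=\E[\xi|x]$ for all of them. In particular, every $G\in\G^m$ is fine for some grid, and $\E f(G)\ge\E f(0)$ whenever $f$ is as above and is a function of~$x$.
\end{remark}

For two grids we set $\lambda_{\alpha\beta}:=[\ell^\alpha_k/\ell^\beta_k]$, with values in $[0,\infty]$. We write $\alpha\prec\beta$ if $\lambda_{\alpha\beta}=\infty$ almost surely. In this case $\Sl_\alpha\subset\CC_\beta$, so that the elements of $\DD_\beta$ are $\alpha$-fine and $\DD_\beta\subset\DD_\alpha$. The next lemma expresses $\lambda_{\alpha\beta}$ in terms of conditional expectations.

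\begin{lemma}\label{ratio}
Let $\lambda:=\lambda_{\alpha\beta}$ and $f(\theta_\alpha):=\E[\theta_\beta|\Sl_\alpha]$, with $f$ extended by $0$ out of $Y$. Then $\{\lambda=\infty\}=\{f(\theta_\alpha)=0\}$ up to a null set, and $|f(\theta_\alpha+te_1)-f(\theta_\alpha)|/t\to\lambda1_{\{\lambda<\infty\}}$ in probability as $t\to0^+$.
\end{lemma}

\begin{proof}
Let $\chi^R_k$ be the characteristic function of $\{\ell_k^\alpha\le R\,\ell_k^\beta\}$. In the chart of a cell of $\alpha$, this set is the union of at most $(R+2)^d$ rectangles, on each of which $\theta_k^\beta$ is a homothety with ratio $\pm\ell^\alpha_k/\ell_k^\beta$. So the functions $\chi_k^R\theta_k^\beta$, read in the charts, lie in a compact subset of $L^2(Y;\R^d)$. Hence $[\chi_k^R]\theta_\beta$ is $\Sl_\alpha$-measurable. Moreover, the modulus of its difference quotient equals $\lambda[\chi^R_k]$ out of a set of measure $C(R)t$. On the other hand, if $c\in L^\infty(\CC_\alpha)$ and $\psi\in C_c^\infty(Y)$, then $|\E[c\,\psi(\theta_\alpha)(1-[\chi_k^R])\theta_\beta]|\le C/R$, since $\theta_k^\beta$ has mean value zero on the cells of $\beta$. As $R\to\infty$ we obtain $f(\theta_\alpha)=\theta_\beta1_{\{\lambda<\infty\}}$, and both statements follow.
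\end{proof}

Let $T_\alpha$ be the orthogonal projection onto the space of all $\nabla h(\theta_\alpha)$, where $h\in L^2(\CC_\alpha;H^1(Y))$ is harmonic in $Y$ and $(\nabla h)_Y=0$. Let $P_\alpha$ be the orthogonal projection onto $\DD_\alpha$. By Lemma~\ref{local},
\begin{equation}\label{decomp}
G=\E[G|\CC_\alpha]+T_\alpha G+P_\alpha G\qquad\text{for every }G\in\G\,.
\end{equation}
Thus $T_\alpha G$ measures how far $G$ is from having affine boundary values on the cells. It will be estimated by means of the following lemma.

\begin{lemma}\label{cut}
Let $\alpha$, $\beta$ be grids, let $c\in L^\infty(\CC_\alpha)$, and let $\psi\in C_c^\infty(Y;\R^d)$ with $(\psi)_Y=0$. Then
$$
\E|T_\beta(c\,\psi(\theta_\alpha))|^2\le C\,\E\,\omega_{\alpha\beta}^2\,,\qquad
\omega_{\alpha\beta}:=\min\Big\{1,\frac1{\lambda_{\alpha\beta}},\frac{\lambda_{\alpha\beta}}{\dist(\theta_\beta,\partial Y)}\Big\}\,,
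$$
where $C$ depends only on $\psi$ and $\|c\|_\infty$.
\end{lemma}

\begin{proof}
We fix $k$ and denote by $\xi$ and $\omega$ the natural representatives of $c\,\psi(\theta_\alpha)$ and $\omega_{\alpha\beta}$. By duality it is enough to prove that
$|\int_R\xi\cdot h|\le C\|\omega\|_{L^2(R)}\|h\|_{L^2(R)}$
for every cell $R$ of $\beta$ and every harmonic vector field $h$ on $R$ with $(h)_R=0$. We consider the cells $Q$ of $\alpha$ for which the support of $\xi1_Q$ meets~$R$.

At most $3^d$ of them satisfy $|\ell_Q|\ge|\ell_R|$. For these, $|Q\cap R|\ge|R|/C$, because $\psi$ has compact support. Moreover $\omega=|\ell_R/\ell_Q|$ on $Q\cap R$, and the oscillation of $\xi1_Q$ on $R$ is at most $C|\ell_R/\ell_Q|$. As $(h)_R=0$, their contribution satisfies the estimate.

On the other cells $\omega=\min\{1,|\ell_Q|/\rho\}$, where $\rho$ is the distance from $\partial R$. If $\dist(Q,\R^d\setminus R)\le|\ell_Q|$, then $|\xi|\le C\omega$ on $Q\cap R$. Otherwise $Q\subset R$, and the Poincar\'e inequality gives $|\int_Q\xi\cdot h|\le C\int_Q\omega\rho|\nabla h|$. We conclude by the Caccioppoli inequality $\|\rho\nabla h\|_{L^2(R)}\le C\|h\|_{L^2(R)}$.
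\end{proof}

\section{A rigidity result}

In this section we prove that a grid can be recognized from the gradient fields it carries.

\begin{theorem}\label{rigidity}
Let $\theta$ be a random variable uniformly distributed on $Y$ and independent of $x$. Assume that $(\nabla\phi)(\theta)\in\G$ for every $\phi\in C_c^\infty(Y)$. Then $\theta=\theta_\alpha$ for some grid~$\alpha$.
\end{theorem}

We say that a sequence $\theta_k\colon\R^d\to\ol Y$ is {\em curl free\/} if, for every $\phi\in C^\infty_c(Y)$ and every ball $B$, there exist $u_k$ with $(\nabla\phi)(\theta_k)-\nabla u_k\to0$ in $L^2(B)$. By truncation we may take $u_k$ uniformly Lipschitz. The property also holds for
\begin{equation}\label{radial}
\Phi(\theta):=\rho(|\theta-\theta_0|)(\theta-\theta_0)
\end{equation}
in place of $\phi$, if $\Phi$ is smooth and $\rho(|\theta-\theta_0|)=1$ near $\partial Y$. When $\rho\ge0$ is nondecreasing, the singular values of $\nabla\Phi$ are $\rho(s)$ and $\rho(s)+s\rho'(s)$, with $s=|\theta-\theta_0|$, and $\det\nabla\Phi\ge\rho(s)^d$. A {\em homothety\/} is a map $h(y)=\lambda y+b$ with $\lambda\in\R$, possibly zero.

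The next lemma is in the spirit of the transition layer estimate of \cite{Bal-Jam}.

\begin{lemma}\label{epsreg}
For every $c>0$ there exists $\e(c)>0$ with the following property. If $\theta_k$ is curl free, $B_{4c}(\theta_0)\subset Y$, and $\lim_k(|\theta_k-\theta_0|)_{B_1}\le\e(c)$, then $\theta_k$ converges in measure on $B_{1/2}$ to a homothety $h$ with $h(B_{1/2})\subset Y$.
\end{lemma}

\begin{proof}
For $\frac12\le r\le1$ let $a(r):=\lim_k|B_r\cap\{|\theta_k-\theta_0|>2c\}|$. We choose functions $\phi$ that coincide with the quadratic monomials on $B_{2c}(\theta_0)$ and take the curl of $(\nabla\phi)(\theta_k)$. For $i\ne j$ we find that $\partial_i\theta_k^j$ and $\partial_i\theta_k^i-\partial_j\theta_k^j$ are bounded in $H^{-1}(B_r)$ by $Ca(r)^{1/2}+o(1)$. Consequently $\nabla\partial_1\theta_k^1$ satisfies the same bound in $H^{-2}(B_r)$. Applying twice the Ne\v cas inequality $\inf_{\lambda\in\R}\|f-\lambda\|_{H^{-n}}\le C\|\nabla f\|_{H^{-n-1}}$ (see \cite{Nec}), we find a homothety $h_r$ such that
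\begin{equation}\label{linear}
\lim_k\|\theta_k-h_r\|_{L^2(B_r)}^2\le Ca(r)\,.
\end{equation}
If $\e(c)$ is small, then $|h_r-\theta_0|\le c/2$ on $B_1$, and therefore $\lim_k|B_r\cap\{|\theta_k-\theta_0|>c\}|\le Ca(r)$.

We now use \eqref{radial} with $\rho$ smooth and nondecreasing, $\rho=0$ on $[0,c]$, and $\rho=1$ on $[2c,\infty)$. The corresponding maps $u_k$ satisfy $\lim_k\int_{B_r}|\nabla u_k|^q\le C_qa(r)$ for every $q\ge1$. Let $\frac12\le s<r$ and let $\chi$ be a cut-off function between $B_s$ and $B_r$. Integrating by parts and using the embedding of $W^{1,2d}$ into $L^\infty$, we get
\begin{align*}
a(s)\le\lim_k\int\chi\det\nabla u_k&\le\frac C{r-s}\lim_k\|u_k-u_k(0)\|_{L^\infty(B_r)}\int_{B_r}|\nabla u_k|^{d-1}\\
&\le\frac{C}{r-s}\,a(r)^{1+\frac1{2d}}\,.
\end{align*}
If $a(1)$ is small, iteration on the radii $\frac12+2^{-n}$ gives $a(\frac12)=0$. The conclusion follows from \eqref{linear}.
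\end{proof}

We continue $h$ by means of quasiregular maps, a familiar tool for differential inclusions (see, e.g., \cite{Sve}).

\begin{lemma}\label{continuation}
Assume that $\theta_k$ is curl free and converges in measure to a homothety $h$ on a ball contained in $h^{-1}(Y)$. Then $\theta_k\to h$ locally in measure on $h^{-1}(Y)$.
\end{lemma}

\begin{proof}
Suppose first that $h$ is a constant $\theta_0\in Y$. We use \eqref{radial} with $\rho$ smooth and nondecreasing and $\rho(s)=s^2$ near $0$. Then $|\nabla\Phi|^d\le K\det\nabla\Phi$, and $\det\nabla\Phi>0$ except at $\theta_0$. On any larger ball $B$ the corresponding maps $u_k$ converge weakly$^*$, up to constants, to a Lipschitz map $u$. By the weak continuity of the determinant, $|\nabla u|^d\le K\det\nabla u$. A nonconstant map with this property is open by Reshetnyak's Theorem \cite{Res}. As $u$ is constant on the given ball, it is constant on $B$. Hence $\int_B\det\nabla\Phi(\theta_k)\to0$, and $\theta_k\to\theta_0$ in measure on~$B$.

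In the general case let $U$ be the largest open subset of $h^{-1}(Y)$ on which $\theta_k\to h$ locally in measure. If $U\ne h^{-1}(Y)$, some ball contained in $U$ has a boundary point $y_0\in h^{-1}(Y)\setminus U$. We claim that $\lim_k(|\theta_k-h(y_0)|)_{B_r(y_0)}\to0$ as $r\to0$. Otherwise, for suitable radii $r_k\to0$ slowly, the sequence $\theta_k(y_0+r_k\,\cdot\,)$ is curl free and converges to $h(y_0)$ locally in measure on a half-space, but not on $B_1$. This contradicts the first case. By the claim and Lemma~\ref{epsreg}, $\theta_k$ converges near $y_0$ to a homothety, which must be $h$. Thus $y_0\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Let $\theta=[\theta_k]$, with $\theta_k\colon\Om\to\ol Y$ extended out of $\Om$ by a point of $\partial Y$. A cube $Q$ is called $t$-good if $(|\theta_k-\theta^Q|)_Q\le t$.

\medskip\noindent
{\it Step 1. Most points belong to a good cube.\/}
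Let $\phi_n$ be a sequence dense in $C_c^\infty(Y)$ for the $C^1$ norm. We have $(\nabla\phi_n)(\theta_k)=\nabla v_{n,k}+e_{n,k}$ on $\R^d$, with $e_{n,k}\to0$ in $L^2$. By the maximal inequality and a diagonal argument there are sets $\Om_k\subset\Om$, with $|\Om_k|\to1$, on which the maximal function of $|e_{n,k}|^2$ tends to $0$ uniformly, for every $n$. Hence $\theta_k(x_k+r_k\,\cdot\,)$ is curl free for all choices of $x_k\in\Om_k$ and $r_k>0$.

Let $\kappa>0$ and $E_k:=\{\dist(\theta_k,\partial Y)\ge\kappa\}$, so that $\lim_k|E_k|\ge1-C\kappa$. By the Besicovitch Covering Theorem, the points $x\in E_k$ such that $|E_k\cap B_r(x)|<\kappa|B_r|$ for some $r\le1$ form a set of measure at most $C\kappa$. Let $\Om'_k$ be the set of the remaining points of $E_k\cap\Om_k$ that are Lebesgue points of $\theta_k$. Setting $c:=\kappa^2/5$, we have
\begin{equation}\label{inside}
(\dist(\theta_k,\partial Y))_{B_r(x)}\ge5c\qquad\text{for }x\in\Om'_k,\ r\le1\,.
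\end{equation}
The function $o_k(x,r):=\min_{\theta_0\in\ol Y}(|\theta_k-\theta_0|)_{B_r(x)}$ is continuous in $r$ and tends to $0$ as $r\to0$ for $x\in\Om'_k$. Since $\theta$ is uniform and independent of $x$, we have $\e_1:=\lim_k\inf_{x\in\Om}o_k(x,1)>0$. We fix $0<\e<\min\{\e_1,c,\e(c)\}$.

Given any $x_k\in\Om_k'$, we choose $r_k\le1$ with $o_k(x_k,r_k)=\e$. By \eqref{inside} the minimum points converge to some $\theta_0$ with $B_{4c}(\theta_0)\subset Y$. By Lemmas~\ref{epsreg} and~\ref{continuation}, $\theta_k(x_k+r_k\,\cdot\,)$ converges on $h^{-1}(Y)$ to a homothety $h$, with $h(0)\in Y$. As $\e>0$, $h$ is not constant. So $x_k$ belongs to the cube $x_k+r_kh^{-1}(Y)$, which is $o(1)$-good. Since $x_k$ and $\kappa$ are arbitrary, for every $t>0$ the $t$-good cubes cover $\Om$ up to a set of vanishing measure. The same is then true for suitable finite families of $t_k$-good cubes, with $t_k\to0$ slowly.

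\medskip\noindent
{\it Step 2. Selection of the cells.\/}
The sides of these cubes are bounded, because $\theta_k\in\partial Y$ out of $\Om$. They tend to $0$ uniformly, since otherwise $\theta_k$ would converge in measure on an open subset of $\Om$. So we may discard the cubes not contained in $\Om$.

For $0<s<\frac12$ let $Q^\pm:=x_Q+(1\pm s)\ell_QY$. We run through the family in order of decreasing side, and select $Q$ if $Q^-$ does not meet $R^-$ for any cube $R$ already selected. If $R$ is not selected, then $R^-$ meets $Q^-$ for a selected $Q$ with $|\ell_Q|\ge|\ell_R|$. If $|\ell_R|\le s|\ell_Q|/2$, then $R\subset Q$. Otherwise $Q\cap R$ contains a cube of side $s^2|\ell_Q|/2$, so that the affine maps $\theta^Q$ and $\theta^R$ differ by at most $C(s)t_k$ on $R$. Then $R\subset Q^+$ as soon as $t_k$ is small. Therefore the disjoint cubes $Q^-$, with $Q$ selected, cover $\Om$ up to a set of measure $Cs+o(1)$, and their charts differ from $\theta_k$ by $Cs+o(1)$ in $L^1$. We obtain the grid by letting $s\to0$ slowly.
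\end{proof}

\section{The notion of copy}

Two sequences with the same Young measure give two isomorphic $\sigma$-algebras on $X$. In this section we study what such an isomorphism preserves.

\begin{definition}
A sub-$\sigma$-algebra $\M$ on $X$ is {\em closed\/} if $x$ is $\M$-measurable and $P$ maps $L^2(\M;\R^d)$ into itself. It {\em contains the grid\/} $\alpha$ if $\theta_\alpha$ is $\M$-measurable and $\E[\,\cdot\,|\CC_\alpha]$ maps $L^2(\M)$ into itself. A {\em copy\/} of $\M$ is a map $\xi\mapsto\xi'$, from $\M$-measurable random variables to random variables on $X$, which preserves joint laws, satisfies $x'=x$, and maps $\G\cap L^2(\M;\R^d)$ into~$\G$.
\end{definition}

\begin{proposition}\label{copy}
Let $\xi\mapsto\xi'$ be a copy of a closed $\sigma$-algebra $\M$. Then $(P\xi)'=P\xi'$ for every $\xi\in L^2(\M;\R^d)$. For every grid $\alpha$ contained in $\M$ there exists a grid $\alpha'$ such that $\theta_{\alpha'}=\theta_\alpha'$ and
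\begin{equation}\label{intertwine}
\E[\xi'|\CC_{\alpha'}]=\E[\xi|\CC_\alpha]'\,,\qquad\E[\xi'|\Sl_{\alpha'}]=\E[\xi|\Sl_\alpha]'\qquad\text{for }\xi\in L^2(\M)\,.
\end{equation}
If $\M$ contains $\alpha$ and $\beta$, then $\lambda_{\alpha\beta}$ is $\M$-measurable and $\lambda_{\alpha'\beta'}=\lambda_{\alpha\beta}'$.
\end{proposition}

\begin{proof}
For the first statement we may assume $\E[\xi|x]=0$. Let $G^{ab}:=P(\xi_ae_b-\xi_be_a)=-G^{ba}$. By \eqref{trace} we have $(\xi-P\xi)_a=\sum_bG^{ab}_b$. The same relation holds for the copies, and $(G^{ab})'\in\G$. For $G\in\G$ the quantity $\E[G_a(G^{ab}_b)']=\E[G_b(G^{ab}_a)']$ is antisymmetric in $a,b$. Hence $\xi'-(P\xi)'\in\G^\perp$, while $(P\xi)'\in\G$.

The grid $\alpha'$ is given by Theorem~\ref{rigidity}. We write $\theta,\CC,\Sl$ and $\theta',\CC',\Sl'$ for the objects associated with $\alpha$ and $\alpha'$. As $d\ge2$, a gradient with compact support in $Y$ has integral zero. By Lemma~\ref{local}(b), it follows that
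\begin{equation}\label{zero}
\E[G|\CC']=0\quad\text{if $G\in\G$ vanishes when $\theta'$ is out of a compact subset of $Y$.}
\end{equation}

Let $b\in L^2(\M)$ be $\alpha$-fine and let $G^a:=P(be_a)$. For $\chi\in C^\infty_c(Y)$ we have $\chi(\theta)G^a\in\G$ by Lemma~\ref{local}(a), hence $\chi(\theta')(G^a)'\in\G$. By \eqref{zero}, $(G^a)'$ is $\alpha'$-fine, and so is $b'=\sum_a(G^a_a)'$.

Let $c$ be bounded and measurable with respect to both $\M$ and $\CC$. For $\phi\in C^\infty_c(Y)$ we have $c'\nabla\phi(\theta')\in\G$. By \eqref{zero}, $\E[c'|\Sl']$ does not depend on the variable in $Y$, i.e., it is $\CC'$-measurable. Thus, for $r:=c'-\E[c'|\Sl']$, the field $r\nabla\phi(\theta')$ is an $\alpha'$-fine element of $\G$. Taking $\nabla\phi=e_a$ on the support of $\chi$, we obtain $r\chi(\theta')e_a\in\G$ by Lemma~\ref{local}(a). Letting $\chi\to1$ we get $re_a\in\G$ for every $a$. Then \eqref{trace} gives $r=d\,r$, so that $r=0$ and $c'$ is $\CC'$-measurable.

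Let $\psi_n$ be an orthonormal basis of $L^2(Y)$ made of bounded functions, with $\psi_0=1$. Every bounded $\M$-measurable $\xi$ can be written as $\sum_nc_n\psi_n(\theta)+b$, with $c_n:=\E[\xi\psi_n(\theta)|\CC]$ and $b$ fine, and all terms are $\M$-measurable. We have just proved that this decomposition is preserved, which gives \eqref{intertwine}. The last statement follows by applying the same decomposition to $\theta_\beta$ and using Lemma~\ref{ratio}.
\end{proof}

\section{Invariance of minimum values}\label{sec:inv}

A {\em test integrand\/} is a random variable $\varphi$ with finitely many values in $C_c^\infty(\Mmd)$. We set
$$
I(\varphi):=\inf_{G\in\G^m}\E[\,|G|^2+\varphi(G)\,]\,.
$$
Theorem~\ref{completion} will be deduced from the following result. Note that the competitors in $I(\varphi')$ need not be copies of anything.

\begin{theorem}\label{invariance}
For every test integrand $\varphi$ there exist countably many random variables, including $\varphi$, and countably many grids, such that $I(\varphi')=I(\varphi)$ for every copy of every closed $\sigma$-algebra that contains all of them.
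\end{theorem}

A {\em lattice\/} is given by an integer $M\ge1$ and by sequences $j_k\in\{0,\dots,M-1\}$ and $a_k\in[0,1)^d$. Its cubes of generation $n\ge0$ are $a_k+2^{-j_k-Mn}(e+(0,1)^d)$, with $e\in\Z^d$. For fixed $k$ they define a filtration $\F_n$ on the union $\Om^*$ of the cubes of generation $0$ that meet $\Om$. Let $Q_n(x)$ be the cube of generation $n$ containing $x$. A {\em stopping time\/} $\sigma$ is a sequence of stopping times $\sigma_k$ for these filtrations, each of which is bounded. If $\min\sigma_k\to\infty$, the cubes $Q_{\sigma_k(x)}(x)$ contained in $\Om$ form a grid, also denoted by~$\sigma$.

Given stopping times $\sigma_0\prec\dots\prec\sigma_N$, we write $\theta_i,\CC_i,\Sl_i,\DD_i$ for the objects associated with $\sigma_i$. Let $\K_i$ be the space of all $\sigma_i$-fine $\xi\in L^2(X)$ such that $\Gamma\xi$ is $\CC_{i+1}$-measurable for every polynomial $\Gamma$ in the operators $P_{ab}$, including the identity. It is closed and, by Lemma~\ref{local}(a), it is invariant under each $P_{ab}$ and under multiplication by $L^\infty(\Sl_i)$. In this section $\|\cdot\|$ denotes the norm of $C^3(\Mmd)$.

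\begin{lemma}\label{chain}
Let $\varphi$ be a test integrand and let $0<\eta<1$. There exists a constant $C=C(\varphi,\eta)$ with the following property. For every lattice and every $0<\e<1$ there exist stopping times $\sigma_0\prec\dots\prec\sigma_N$, strictly increasing for every $k$, and random functions $V_i$, $U_i$, $b_i$ of class $C^3$, supported in a fixed ball, such that
\begin{itemize}
\item[(a)] $V_i$ is $\CC_i$-measurable, $U_i$ is $\Sl_i$-measurable, $V_0$ is a function of $x$, and $\|V_i\|+\|U_i\|\le C$;
\item[(b)] $|\cdot|^2+V_0$ and $|\cdot|^2+U_i$ are quasiconvex;
\item[(c)] $V_i(F)\le\E[|G|^2+V_{i+1}(F+G)|\CC_i]$ for every $F\in\Mmd$ and every $\CC_{i+1}$-measurable $G\in\DD_i^m$;
\item[(d)] $\E V_0(0)\ge I(\varphi)-\eta$ and $\E\sup(V_N-\varphi)\le2\eta$;
\item[(e)] the functions $g_i:=V_{i+1}-U_i$ satisfy $\|g_i\|\le\e$ and
$$
\sum_{i<N}\E\big[\|g_i\|^2+\|V_{i+1}-V_i\|^2\big]\le C\,,\qquad\sum_{i<N}\E\|g_i-b_i\|^2\le\e\,;
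$$
\item[(f)] the components of $Db_i(F)$ belong to $\K_i$ for every $F\in\Mmd$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct Lipschitz functions, which are mollified in Step~4.

\medskip\noindent
{\it Step 1. The Dirichlet values.\/}
Let $\varphi_k(x,\cdot)$ be a representative of $\varphi$ with the same finite set of values, extended by $0$ for $x\notin\Om$. For every cube $Q$ let
$$
v_Q(F):=\inf_{u\in H^1_0(Q;\R^m)}\big(|\nabla u|^2+\varphi_k(\cdot,F+\nabla u)\big)_Q\,,\qquad v_n(x):=v_{Q_n(x)}\,.
$$
These functions are uniformly Lipschitz in $F$. They vanish out of a fixed ball, because for large $|F|$ the integrand is nonnegative and vanishes at $u=0$. So they belong to a fixed compact subset of $C_0(\Mmd)$. Let $|\cdot|_2$ and $|\cdot|_\infty$ be the norms of $L^2(\Mmd)$ and $L^\infty(\Mmd)$. By subadditivity $v_n(F)$ is a bounded submartingale. A nonnegative submartingale satisfies $\int(s_{i+1}-s_i)^2\le\int(s_{i+1}^2-s_i^2)$. Hence
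\begin{equation}\label{square}
\sum_i\int_{\Om^*}|v_{\rho_{i+1}}-v_{\rho_i}|_2^2\,dx\le C
\end{equation}
for all stopping times $\rho_0\le\rho_1\le\cdots$, with $C$ independent of $k$ and of the lattice. As $n\to\infty$, at each Lebesgue point of $\varphi_k$ the functions $v_n(x)$ converge uniformly to the Dirichlet value of the constant integrand $\varphi_k(x,\cdot)$, which does not exceed $\varphi_k(x,\cdot)$. We choose $\bar n_k$ such that, out of a set of measure $1/k$, we have $v_n\le\varphi_k+1/k$ for all $n\ge\bar n_k$.

We use the symbol $v_\sigma$ also for the corresponding random variable on $X$. If $\sigma\le\tau$ are stopping times tending to $\infty$ and $G\in\DD_\sigma^m$ is $\CC_\tau$-measurable, then
\begin{equation}\label{subsol}
v_\sigma(F)\le\E[|G|^2+v_\tau(F+G)|\CC_\sigma]\,.
\end{equation}
Indeed, let $\nabla u_k$ be the representative given by Lemma~\ref{local}(c), and let $G_k$ be its average on the cells of $\tau$, so that $\nabla u_k-G_k\to0$ in $L^2$. On every cell $R$ of $\tau$ we add to $u_k$ a function $\tilde u_k\in H^1_0(R;\R^m)$ which attains $v_R(F+G_k)$ up to $1/k$. We use the sum as a competitor on the cells of $\sigma$. This gives \eqref{subsol} for the representatives, with an error whose integral is at most $1/k+C\int|\nabla u_k-G_k|(1+|\nabla\tilde u_k|)$. The error tends to $0$, because $\nabla\tilde u_k$ is bounded in $L^2$. Gluing almost minimizers in the same way, we obtain $I(\varphi)\le\E v_\sigma(0)$.

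\medskip\noindent
{\it Step 2. Quasiconvex limits.\/}
Let $\sigma$ be a stopping time which tends to $\infty$, or let $\sigma=0$. For fixed $n$ the variable $v_{\sigma+n}$ is $\Sl_\sigma$-measurable in the first case, and is a function of $x$ in the second. By \eqref{square} it converges in mean square, as $n\to\infty$, to a variable $U$ with the same property. If $n_k\ge1$ and $n_k\to\infty$ slowly, then $v_{\sigma+n_k}=v_{\sigma+2n_k}=U$ on $X$. We set $\sigma^+:=\sigma+n_k$. Let us apply \eqref{subsol} to $\sigma^+$ and $\sigma+2n_k$, with $G=\nabla w(\theta_{\sigma^+})$ and $w\in C_c^\infty(Y;\R^m)$. Since $U$ is $\CC_{\sigma^+}$-measurable, we get $U(F)\le\int_Y(|\nabla w|^2+U(F+\nabla w))\,dy$. So $|\cdot|^2+v_{\sigma^+}$ is almost surely quasiconvex.

\medskip\noindent
{\it Step 3. The stopping times.\/}
Let $\delta>0$ and $\sigma_0:=0^+$. Given $\sigma_i$, let $\tau_i:=\sigma_i^+$. We define $\sigma_{i+1}(x)$ as the first $n\ge\tau_i(x)$ such that either $n\ge\bar n_k$, or $|v_R-v_{\tau_i}(x)|_\infty>\delta$ for some cube $R\subset Q_n(x)$ of generation $n+1$. This is a stopping time, $\sigma_i\prec\sigma_{i+1}$, and
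\begin{equation}\label{small}
|v_n-v_{\tau_i}|_\infty\le\delta\qquad\text{for }\tau_i\le n\le\sigma_{i+1}\,.
\end{equation}
On each stopping cube where $\sigma_{i+1}<\bar n_k$, the mean value of $|v_{\sigma_{i+1}+1}-v_{\tau_i}|_2^2$ is at least $c(\delta,M)>0$, by the uniform Lipschitz bound. As $\sigma_{i+1}+1\le\tau_{i+1}$, inequality \eqref{square} gives $|\{\sigma_N<\bar n_k\}|\le C/(Nc(\delta,M))$. We fix $N\ge1$ so large that $\E\sup(v_{\sigma_N}-\varphi)\le\eta$.

\medskip\noindent
{\it Step 4. Definition of $V_i$, $U_i$, and $b_i$.\/}
For fixed $k$ we write $v_{n+1}-v_n=\Delta_n+A_n$, where $\Delta_n$ is a martingale difference and $A_n\ge0$ is $\F_n$-measurable. Let $\gamma_n(x)$ be the maximum of $|\Delta_n|_\infty$ on $Q_n(x)$, and let
$$
J(t):=\lim_k\sum_n\int_{\{\gamma_n\le t\}}|\Delta_n|_2^2\,dx\,.
$$
The function $J$ is bounded and nondecreasing, and does not depend on $\delta$. We choose $\delta_k\to0$ so slowly that the same limit, with $t$ replaced by $\delta_k$, equals $J(0^+)$. We set
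$$
\beta_i:=\sum_{\tau_i\le n<\sigma_{i+1}}\Delta_n1_{\{\gamma_n\le\delta_k\}}\,,\qquad
\bar A_i:=\sum_{\tau_i\le n<\sigma_{i+1}}A_n\,.
$$
On $\{\tau_i\le n<\sigma_{i+1}\}$ we have $\gamma_n\le2\delta$ by \eqref{small}. On the same set the conditional expectation of $\sum_{n\le j<\sigma_{i+1}}A_j(F)$ given $\F_n$ equals that of $v_{\sigma_{i+1}}(F)-v_n(F)$, and so is at most $2\delta$. Expanding the square, we get $\int\bar A_i(F)^2\le4\delta\int\bar A_i(F)$. Since $\sum_n\int A_n(F)\le C$, the orthogonality of martingale differences yields
\begin{equation}\label{rest}
\lim_k\sum_{i<N}\int_{\Om^*}|v_{\sigma_{i+1}}-v_{\tau_i}-\beta_i|_2^2\,dx\le2\big(J(2\delta)-J(0^+)\big)+C\delta\,.
\end{equation}

Let $\varrho\ge0$ be a mollifier on $\Mmd$ such that $|\varrho*v_Q-v_Q|_\infty\le\eta$ for all $Q$. We define $V_i:=\varrho*v_{\sigma_i}$, $U_i:=\varrho*v_{\tau_i}$, and $b_i:=[\varrho*\beta_i]$. Convolution is a compact operator from $L^2$ of a ball into $C^3$. It preserves \eqref{subsol} and the inequality of Step~2. Thus (a)--(d) hold. If $\delta$ is small, (e) follows from \eqref{square}, \eqref{small}, and \eqref{rest}.

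\medskip\noindent
{\it Step 5. Proof of {\rm(f)}.\/}
A component $\xi$ of $Db_i(F)$ is represented by the final values $\xi_k$ of martingales which are bounded in $L^2$, vanish up to $\tau_i$, are constant after $\sigma_{i+1}$, and have increments bounded by $C\delta_k$. If we stop them when their modulus exceeds a constant, we obtain variables that converge weakly to $\xi$ as the constant tends to $\infty$. As $\K_i$ is weakly closed, we may assume that $\xi_k$ is uniformly bounded. We extend it by $0$ out of $\Om^*$.

Since $\Sl_i\subset\CC_{\tau_i}$, the variable $\xi$ is $\sigma_i$-fine. It is $\CC_{i+1}$-measurable, so $\Gamma\xi$ is $\Sl_{i+1}$-measurable by Lemma~\ref{local}(a). It remains to prove that $\E[c\,\psi(\theta_{i+1})\Gamma\xi]=0$ for $c\in L^\infty(\CC_{i+1})$ and $\psi\in C_c^\infty(Y)$ with $(\psi)_Y=0$. Let $\Psi$ be obtained by applying to $\psi$ the Fourier multiplier corresponding to $\Gamma$. It is smooth and is $O(|y|^{-d-1})$ at infinity, and $\int\Psi=0$. By Remark~\ref{multiplier} the expectation is the limit of
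$$
\sum_Qc_k|_Q\int_{\R^d}\big(\xi_k-(\xi_k)_Q\big)\,\Psi(\theta^Q)\,dx\,,
$$
where $Q$ runs over the cells of $\sigma_{i+1}$. This expression is bounded by $C\|\Psi\|_{L^1}$, so we may replace $\Psi$ by step functions. It is thus enough to treat the case where $\Psi(\theta^Q)$ is the characteristic function of a descendant, of fixed order, of $Q_e:=Q+\ell_Qe$, with $e\in\Z^d$ fixed. As the increments tend to $0$, we are reduced to proving that
\begin{equation}\label{neighbours}
\textstyle\sum_Q|Q|\,|(\xi_k)_{Q_e}-(\xi_k)_Q|\to0\,.
\end{equation}
Let $Q^l$ be the $l$-th ancestor of $Q$. Let $\Delta(R)$ be the difference between the mean values of $\xi_k$ on $R$ and on its parent. The mean values vanish at generation $0$, hence
$$
|(\xi_k)_{Q_e}-(\xi_k)_Q|\le\sum_{l\ge0:\ Q^l\ne Q_e^l}\big(|\Delta(Q^l)|+|\Delta(Q_e^l)|\big)\,,
$$
where only positive generations occur. For given $l$ and $R$, the cells $Q$ such that $Q^l\ne Q^l_e$ and $R\in\{Q^l,Q_e^l\}$ lie within distance $C_e2^{-l}\ell_R$ from $\partial R$. Their total measure is at most $C_e2^{-l}|R|$. As $\sum_R|R|\Delta(R)^2\le C$, the Cauchy--Schwarz inequality shows that the contribution of $l$ to \eqref{neighbours} is at most $C_e\min\{\delta_k,2^{-l/2}\}$. Summing over $l$ we obtain \eqref{neighbours}.
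\end{proof}

The next lemma transfers (c) to a copy, and extends it to arbitrary competitors.

\begin{lemma}\label{step}
In the situation of Lemma~\ref{chain}, consider a copy of a closed $\sigma$-algebra $\M$ containing $\sigma_i$, $V_i$, $U_i$, $b_i$ for all $i$. There exist numbers $r_i\ge0$ such that
\begin{equation}\label{onestep}
\E\big[(1+\eta)|G|^2+V'_{i+1}(F+G)\big]\ge\E V_i'(F)-r_i
\end{equation}
for every $G\in\DD_{\sigma'_i}^m$ and every $\CC_{\sigma'_i}$-measurable $F$. Moreover $\sum_ir_i\le\eta$, if $\e$ is less than a constant depending only on $\varphi$ and~$\eta$.
\end{lemma}

\begin{proof}
We fix $i$ and write $U$, $g$, $b$, $\theta$, $\CC$, $\Sl$ without index, and $V:=V_{i+1}=U+g$. Let $F\in\Mmd$ and $w\in C_c^\infty(Y;\R^m)$ be deterministic, and let
$$
\bar F:=F+\nabla w(\theta)\,,\qquad\A:=2(1+\eta)\,{\rm Id}+D^2U(\bar F)\,.
$$
All constants below depend only on $\varphi$ and $\eta$.

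\medskip\noindent
{\it Step 1. The linear corrector.\/}
The tensor $\A$ is bounded and $\Sl$-measurable. By Lemma~\ref{chain}(b) the quadratic form of $\A-2\eta\,{\rm Id}$ is rank-one convex, hence quasiconvex. By \eqref{Jen}, $\E[\A L\cdot L]\ge2\eta\,\E|L|^2$ for every fine $L\in\G^m$. Let $P^\circ\xi:=P(\xi-\E[\xi|\Sl])$ be the projection onto these fields. For small $t>0$ the operator $S:=P^\circ({\rm Id}-t\A)P^\circ$ has norm less than $1$ in $L^2$, and it is bounded in $L^4$. As in \cite{Mey}, by interpolation it has norm less than $1$ in $L^q$ for some $q\in(2,3)$ depending only on $\varphi$ and $\eta$. So
$$
\Lambda\xi:=-t\sum_{n\ge0}S^nP^\circ\xi
$$
is a fine gradient field with $P^\circ(\A\Lambda\xi+\xi)=0$. As $\Lambda$ commutes with multiplication by $1_A$ for $A\in\Sl$, we have
\begin{equation}\label{CZ}
\E[|\Lambda\xi|^s|\Sl]\le C\,\E[|\xi|^s|\Sl]\qquad\text{for }s=2,q\,.
\end{equation}
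Let $K:=\Lambda(Dg(\bar F))$ and $\hat K:=\Lambda(Db(\bar F))$. They are $\M$-measurable. Approximating $\bar F$ by simple functions, we deduce from Lemma~\ref{chain}(f) that the components of $Db(\bar F)$ belong to $\K_i$. By the invariance properties of $\K_i$ the same is true for $\hat K$. Hence Lemma~\ref{chain}(c) applies to $\nabla w(\theta)+\hat K$, and gives
$$
V_i(F)\le\E[|\nabla w(\theta)|^2+|\hat K|^2+V(\bar F+\hat K)|\CC]\,.
$$
If we replace $\hat K$ by $K$, the integrand changes by $DU(\bar F)\cdot(K-\hat K)$, which has conditional expectation zero, plus a term bounded by $C(|K|+|\hat K|+\|g\|)|K-\hat K|$. By \eqref{CZ} and Young's inequality,
\begin{equation}\label{original}
V_i(F)\le\E\big[|\nabla w(\theta)|^2+|K|^2+V(\bar F+K)+C\e^{\frac12}\|g\|^2+C\e^{-\frac12}\|g-b\|^2\,\big|\,\CC\big]\,.
\end{equation}

\medskip\noindent
{\it Step 2. The corrector is almost optimal in the copy.\/}
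Let $f(L):=(1+\eta)|L|^2+V(\bar F+L)$. For every matrix $J$ we have
$$
f(K+J)-f(K)=(1+\eta)|J|^2+U(\bar F+J)-U(\bar F)+(\A K+Dg(\bar F))\cdot J+R\,,
$$
where $R$ is the integral, over $t\in(0,1)$, of the scalar product of $J$ with
$$
DU(\bar F+K+tJ)-DU(\bar F+tJ)-D^2U(\bar F)K+Dg(\bar F+K+tJ)-Dg(\bar F)\,.
$$
Setting $s:=|K|+\|g\|$, we get $|R|\le C_0s\min\{s+|J|,1\}|J|$. If $C_0s\le\eta/2$, this is at most $\eta|J|^2+Cs^4$; otherwise it is at most $\eta|J|^2+Cs^2$. In both cases $|R|\le\eta|J|^2+Cs^q$.

These pointwise relations hold also for the copies. Let $L\in\G^m$ be any $\sigma'_i$-fine field. By Proposition~\ref{copy}, $J:=L-K'$ is a $\sigma'_i$-fine gradient field, and $(\A K+Dg(\bar F))'$ is orthogonal to all such fields, in particular to $1_AJ$ for $A\in\Sl_{\sigma'_i}$. Using \eqref{Jen} for the integrand $|\cdot|^2+U'(\bar F'+\cdot\,)$, we obtain
\begin{equation}\label{incopy}
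\E[f'(L)|\Sl_{\sigma_i'}]\ge\E[f'(K')-C(s')^q|\Sl_{\sigma_i'}]\,.
\end{equation}

\medskip\noindent
{\it Step 3. Conclusion.\/}
Let $G:=\nabla w(\theta')+L$. From \eqref{incopy}, \eqref{CZ}, \eqref{original}, and \eqref{intertwine} we deduce
$$
\E[(1+\eta)|G|^2+V'(F+G)|\CC_{\sigma'_i}]\ge V_i'(F)-\E[R_i'|\CC_{\sigma_i'}]\,,
$$
where $R_i:=C(\|g\|^q+\e^{\frac12}\|g\|^2+\e^{-\frac12}\|g-b\|^2)$ does not depend on $F$, $w$, $L$. The inequality extends to simple $\CC_{\sigma'_i}$-measurable $F$ and $w$. By density we obtain \eqref{onestep} with $r_i:=\E R_i$. Finally, $\sum_ir_i\le C(\e^{q-2}+\e^{\frac12})$ by Lemma~\ref{chain}(e).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariance}]
We include among the random variables a minimizing sequence for $I(\varphi)$. Its copy shows that $I(\varphi')\le I(\varphi)$. For the opposite inequality we perform the following construction for each $\eta\in\{\frac12,\frac13,\dots\}$, with $\e$ as in Lemma~\ref{step}.

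\medskip\noindent
{\it Step 1. Choice of the lattices.\/}
We call {\em chain\/} the collection of objects given by Lemma~\ref{chain}. We construct a sequence of chains such that the stopping times $\sigma_i$ of the $n$-th one satisfy
\begin{equation}\label{transversal}
\textstyle\sum_i\E\,\omega^2_{\alpha\sigma_i}\le1/n\qquad\text{for every grid $\alpha$ of the previous chains.}
\end{equation}
Let us fix $k$, one of these finitely many grids $\alpha$, and a point $x$ in a cell of side $\ell$. Let $\omega_j$ be the weight of Lemma~\ref{cut} at $x$, computed with the cubes $a+2^{-j}(e+(0,1)^d)$ in place of $\beta$. If $a$ is uniformly distributed on $[0,1)^d$, then the position of $x$ in its cube is uniform on $Y$. So the mean value of $\omega_j^2$ is at most $C\min\{\ell2^j,(\ell2^j)^{-1}\}$, and the sum of these quantities over $j\ge0$ is bounded by a dimensional constant. If $j_k$ is uniformly distributed too, the mean value of $\sum_{l\ge0}\omega^2_{j_k+Ml}$ is at most $C/M$. We integrate in $x$, sum over $\alpha$, take $M$ large, and for each $k$ choose $(j_k,a_k)$ for which the result does not exceed its mean value. Then every chain of this lattice satisfies \eqref{transversal}.

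The grids and the remaining random variables required by the theorem are those of all these chains. We now fix a copy and $G\in\G^m$.

\medskip\noindent
{\it Step 2. The boundary values of $G$ are almost affine.\/}
For the $n$-th chain let $T^n:=\sum_iT_{\sigma'_i}$. By Proposition~\ref{copy} we have $\sigma'_i\prec\sigma'_{i+1}$. Hence the ranges of the $T_{\sigma'_i}$ are mutually orthogonal, and $T^n$ is an orthogonal projection. By the same proposition \eqref{transversal} holds for the copied grids. Lemma~\ref{cut} then gives $T^n\xi\to0$ for $\xi=c\,\psi(\theta_{\alpha'})$, where $\alpha$ belongs to any of the chains, $c\in L^\infty(\CC_{\alpha'})$, and $\psi\in C_c^\infty(Y;\R^d)$ has mean value zero. The closed span of these fields contains the range of every $T^n$, so that $T^n$ vanishes on its orthogonal complement. Therefore
\begin{equation}\label{Tn}
T^nG\to0\quad\text{in }L^2\quad\text{as }n\to\infty\,.
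\end{equation}

\medskip\noindent
{\it Step 3. Summation along a chain.\/}
For the $n$-th chain let $G_i:=G-P_{\sigma'_i}G$ for $i<N$, and $G_N:=G$. As the spaces $\DD_{\sigma_i'}$ decrease, the fields $L_i:=G_{i+1}-G_i$ belong to $\DD^m_{\sigma'_i}$, and
$$
\textstyle\E|G|^2=\E|G_0|^2+\sum_{i<N}\E|L_i|^2\,.
$$
By \eqref{decomp}, for $i<N$ we have $G_i=F_i+T_{\sigma'_i}G$, with $F_i$ measurable with respect to $\CC_{\sigma'_i}$. The function $F\mapsto V'_{i+1}(F+L_i)-V'_i(F)$ has Lipschitz constant at most $C(|L_i|+\|V'_{i+1}-V'_i\|)$. So \eqref{onestep}, applied to $F_i$ and $L_i$, gives
\begin{multline*}
\E\big[(1+\eta)|L_i|^2+V'_{i+1}(G_{i+1})-V'_i(G_i)\big]\\
\ge-r_i-C\,\E\big[|T_{\sigma'_i}G|\,(|L_i|+\|V'_{i+1}-V'_i\|)\big]\,.
\end{multline*}
We sum over $i$, and use the Cauchy--Schwarz inequality and Lemma~\ref{chain}(e). We obtain
$$
\E[(1+\eta)|G|^2+V'_N(G)]\ge\E[|G_0|^2+V'_0(G_0)]-\eta-C\|T^nG\|_{L^2}(1+\|G\|_{L^2})\,,
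$$
with $C$ independent of $n$. As $V_0$ is a function of $x$, we have $V'_0=V_0$, and the expectation in the right-hand side is at least $\E V_0(0)$ by Remark~\ref{jensen}. By Lemma~\ref{chain}(d) and \eqref{Tn} we conclude that
$$
\E[(1+\eta)|G|^2+\varphi'(G)]\ge I(\varphi)-4\eta\,.
$$
Letting $\eta\to0$ we get $I(\varphi')\ge I(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Let $y:=[y_k]$. For every $m$ we fix a countable set ${\mathcal T}_m\subset C_c^\infty(\Mmd)$ which is dense in $C_0(\Mmd)$.

\medskip\noindent
{\it Step 1. Choice of the probes.\/}
We construct increasing countable algebras of sets ${\mathcal A}_n$ and increasing countable sets of grids. We require that $x$ and $y$ be measurable with respect to $\sigma({\mathcal A}_0)$. At stage $n+1$ we add the following objects:
\begin{itemize}
\item those given by Theorem~\ref{invariance}, for each test integrand with values in some ${\mathcal T}_m$ and with level sets in ${\mathcal A}_n$;
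\item $\theta_\alpha$ and $\E[1_A|\CC_\alpha]$, for $A\in{\mathcal A}_n$ and for the grids $\alpha$ of stage $n$;
\item a sequence in $\G_\infty$ converging to $P(1_Ae_a)$, for $A\in{\mathcal A}_n$ and $1\le a\le d$.
\end{itemize}
The $\sigma$-algebra $\M$ generated by ${\mathcal A}:=\bigcup_n{\mathcal A}_n$ is closed and contains all these grids. Since $I$ is continuous for uniform convergence, every copy of $\M$ satisfies
\begin{equation}\label{allphi}
I(\varphi')=I(\varphi)\qquad\text{for every test integrand with level sets in }{\mathcal A}\,.
\end{equation}
The countably many elements $G^j$ of $\G_\infty$ that we have added span a dense subspace of $\G\cap L^2(\M;\R^d)$. By \eqref{trace} they generate $\M$ together with $x$. After multiplication by constants, $G^j=[\nabla w_k^j]$ with $|\nabla w^j_k|\le1$. Let $\mu$ be the law of $(x,(G^j)_j)$. Along a suitable subsequence the laws of $(x,\nabla w_k,y_k)$ and the norms $\|w_k^j\|_\infty$ converge in the ordinary sense to their limits along the ultrafilter. As $y$ is $\M$-measurable, we obtain a family of probes that resolves $y_k$ and whose gradients generate~$\mu$.

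\medskip\noindent
{\it Step 2. Completeness.\/}
Let now $w_k$, $\tilde w_k$, $\tilde v_k$, and $\nu$ be arbitrary as in Definition~\ref{defcomplete}. The substitutions $G^j\mapsto[\nabla\tilde w^j_k]$ and $G^j\mapsto[\nabla w_k^j]$ define two copies of $\M$, denoted by $\xi\mapsto\xi'$ and $\xi\mapsto\xi''$. Let $\tilde G:=[\nabla\tilde v_k]$. We claim that there exist $G_n\in\G_\infty^m$ such that
\begin{equation}\label{claim}
(x,[\nabla w_k],G_n)\to(x,[\nabla\tilde w_k],\tilde G)\ \text{ in law}\,,\qquad\E|G_n|^p\to\E|\tilde G|^p\,.
\end{equation}
By Lemma~\ref{trunc} it suffices to prove this for $\tilde G\in\G_\infty^m$. Let $\varphi_1,\varphi_2,\dots$ be an enumeration of the integrands $1_A\psi$, with $A\in{\mathcal A}$ and $\psi\in{\mathcal T}_m$, and let
$$
K_n:=\big\{(\E|G|^2+s,\E\varphi''_1(G),\dots,\E\varphi_n''(G)):\ G\in\G^m,\ s\ge0\big\}\,.
$$
This set is convex. Indeed, given $G,\hat G\in\G^m$, we take a regular grid as in Remark~\ref{jensen} for these fields and for the variables whose expectations appear above. For every Borel set $B\subset Y$ the field $1_B(\theta)G+1_{Y\setminus B}(\theta)\hat G$ belongs to $\G^m$, and realizes the convex combination with weight $|B|$.

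The closure of $K_n$ contains $(\E|\tilde G|^2,\E\varphi_1'(\tilde G),\dots,\E\varphi'_n(\tilde G))$. Otherwise this point would be strictly separated from $K_n$ by a linear form, whose first coefficient is nonnegative. As the first coordinate is nonnegative on $K_n$, we could make this coefficient positive, and then equal to $1$. A linear combination $\varphi$ of the $\varphi_j$ would then satisfy $I(\varphi'')>\E[|\tilde G|^2+\varphi'(\tilde G)]\ge I(\varphi')$, against \eqref{allphi}.

So there are $G_n\in\G^m_\infty$ with $\limsup_n\E|G_n|^2\le\E|\tilde G|^2$ and $\E\varphi_j''(G_n)\to\E\varphi_j'(\tilde G)$ for every $j$. This implies the convergence in law in \eqref{claim}, and the uniform integrability of $|G_n|^2$. By Lemma~\ref{trunc}, with exponent $2$ and $R>\|\tilde G\|_\infty$, we can make $G_n$ uniformly bounded. The claim is proved.

Let $d_k$ be the infimum, over $v\in W^{1,\infty}_0(\Om;\R^m)$, of the sum of $\|v\|_\infty$, of $|\int_\Om|\nabla v|^p-\E|\tilde G|^p|$, and of the Prokhorov distance between $\nu$ and the law of $(x,\nabla w_k,\nabla v)$. By \eqref{claim}, $d_k\to0$ along the ultrafilter. The same argument applies to every subsequence of $w_k$, hence $d_k\to0$ in the ordinary sense. Almost minimizers $v_k$ form the required $p$-oscillation, since the convergence of the $p$-th moments implies equi-integrability.
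\end{proof}

\section{Quasistatic evolution}

In this section we apply Theorem~\ref{completion} to rate independent problems. All limits are again ordinary limits.

Let $1<p<\infty$, let $Z\subset\R^n$ be closed and nonempty, and let ${\mathcal U}$ be the space of all $u\in W^{1,p}(\Om;\R^m)$ that vanish on a given part of $\partial\Om$ of positive measure. For $(u,z)\in{\mathcal U}{\times}L^p(\Om;Z)$ the energy and the dissipation distance are
$$
\En(t,u,z):=\int_\Om W(t,x,\nabla u,z)\,dx-\langle l(t),u\rangle\,,\qquad\HH(z,\tilde z):=\int_\Om H(z,\tilde z)\,dx\,,
$$
where $l\in C^1([0,T];{\mathcal U}^*)$. Setting $N(F,z):=1+|F|^p+|z|^p$, we make the following assumptions, with positive constants $c$, $C$ and a modulus of continuity $\omega$.
\begin{itemize}
\item[(H1)] $W$ and $\partial_tW$ are continuous on $[0,T]{\times}\ol\Om{\times}\Mmd{\times}Z$, with $cN-C\le W\le CN$, $|\partial_tW|\le CN$, and $|\partial_tW(t,\cdot)-\partial_tW(s,\cdot)|\le\omega(|t-s|)N$.
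\item[(H2)] $H\colon Z{\times}Z\to[0,+\infty]$ is lower semicontinuous and satisfies the triangle inequality, with $H(z,z)=0$ and $H(z,\tilde z)\ge c|z-\tilde z|$.
\item[(H3)] The function $\Psi(t,x,F,z):=\min_{\tilde z\in Z}\{W(t,x,F,\tilde z)+H(z,\tilde z)\}$ is continuous, and $\Psi\le C(1+|F|^p+|z|)$.
\end{itemize}

\begin{remark}
Condition (H3) follows from the others if $H(z,\tilde z)\le C|z-\tilde z|$. It also holds for irreversible damage, where $Z=[0,1]$, $H(z,\tilde z)=z-\tilde z$ for $\tilde z\le z$, and $H=+\infty$ otherwise. Smooth time-dependent boundary data can be absorbed into $W$, provided the translated density satisfies (H1). If $m=d$, the lower bound in (H1) may involve only the symmetric part of $F$; it is enough to use Korn's inequality in the proofs of Lemmas~\ref{apriori} and~\ref{increment}.
\end{remark}

\begin{definition}
A pair $(u,z)$ is {\em $\e$-stable\/} at time $t$ if $\En(t,u,z)\le m(t,z)+\e$, where
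$$
m(t,z):=\inf_{\tilde u,\tilde z}\{\En(t,\tilde u,\tilde z)+\HH(z,\tilde z)\}\,.
$$
An {\em $\e$-evolution\/} is a measurable map $t\mapsto(u(t),z(t))$ which, for every $t\in[0,T]$, is $\e$-stable at time $t$ and satisfies
$$
\En(t,u(t),z(t))+\Diss(z;0,t)\le\En(0,u(0),z(0))+\int_0^t\partial_t\En(s,u(s),z(s))\,ds+\e\,.
$$
Here $\Diss(z;0,t)$ is the supremum of $\sum_i\HH(z(t_{i-1}),z(t_i))$ over the partitions of $[0,t]$.
\end{definition}

As we shall see, the usual incremental scheme produces $\e$-evolutions. We now define the relaxed problem.

\begin{definition}
Let $J$ be a finite set. A Young measure with values in $\Xi{\times}(\Mmd{\times}Z)^J$ is {\em admissible\/} if it is generated by $(\nabla w_k,(\nabla u^i_k,z^i_k)_{i\in J})$, where $w_k$ is a family of probes, $u_k^i\in{\mathcal U}$, and $N(\nabla u_k^i,z_k^i)$ is equi-integrable. Such a sequence is also called admissible. The measure is a {\em state\/} if $J$ has one element, and a {\em transition\/} if $J$ has two elements. A transition $\gamma$ goes from a state $\nu$ to a state $\tilde\nu$, obtained by dropping the second and the first pair $(F,z)$, respectively.

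A state $\nu$ determines the weak limit $u$ of $u_k$, and we set $\En(t,\nu):=\langle W(t,\cdot),\nu\rangle-\langle l(t),u\rangle$. It is {\em stable\/} at time $t$ if $\En(t,\nu)\le m(t,\nu)$, where
$$
m(t,\nu):=\inf\{\En(t,\tilde\nu)+\langle H,\gamma\rangle:\ \gamma\text{ is a transition from $\nu$ to some state }\tilde\nu\}\,.
$$
\end{definition}

Following \cite{DDMM}, we call {\em system\/} a family $\mu=(\mu_J)$ of Young measures with values in $\Xi{\times}(\Mmd{\times}Z)^J$, indexed by the finite sets $J\subset[0,T]$, such that $\mu_{J'}$ is the projection of $\mu_J$ for $J'\subset J$. The only difference is the factor $\Xi$, which is never dropped. Systems are endowed with the product of the narrow topologies. We define $\Diss(\mu;0,t)$ as the supremum of $\sum_i\langle H,\mu_{t_{i-1}t_i}\rangle$ over the partitions of $[0,t]$. A sequence of maps $t\mapsto(u_k(t),z_k(t))$ and a family of probes define systems $\mu^k$, where $\mu^k_J$ is the law of $(x,\nabla w_k,(\nabla u_k(t),z_k(t))_{t\in J})$.

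\begin{definition}
A {\em Young measure evolution\/} is a system $\mu$ of admissible measures such that, for every $t\in[0,T]$, the state $\mu_t$ is stable at time $t$ and
\begin{equation}\label{balance}
\En(t,\mu_t)+\Diss(\mu;0,t)=\En(0,\mu_0)+\int_0^t\partial_t\En(s,\mu_s)\,ds\,,
\end{equation}
where the last integrand is required to be integrable.
\end{definition}

\begin{theorem}\label{evolution}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(a)] For every sequence of $\e_k$-evolutions, with $\e_k\to0$, there exist a subsequence and a family of probes such that the associated systems $\mu^k$ have cluster points, and every cluster point is a Young measure evolution.
\item[(b)] For every Young measure evolution $\mu$ and every countable set $\Theta\subset[0,T]$ there exist $\e_k$-evolutions, with $\e_k\to0$, and a family of probes such that $\mu^k_J\to\mu_J$ for every finite $J\subset\Theta$.
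\item[(c)] Let $\nu$ be a state which is stable at time $0$, or the state generated, with null probes, by a fixed pair $(u_0,z_0)$ which is $0$-stable at time $0$. Then there exists a Young measure evolution $\mu$ such that $\nu$ is obtained from $\mu_0$ by dropping some hidden variables.
\end{itemize}
\end{theorem}

To prove the theorem we need two lemmas. We use the Decomposition Lemma of \cite{FMP}: if $u_k\wto u$ in $W^{1,p}$, then, up to a subsequence, there exists a $p$-oscillation $v_k$ in $W_0^{1,p}$ such that $\nabla u_k-\nabla u-\nabla v_k\to0$ in measure.

\begin{lemma}\label{apriori}
The pairs that are $1$-stable at some time form a bounded subset of ${\mathcal U}{\times}L^p$. A pair that is $\e$-stable at time $s$, with $\e\le1$, is $(\e+C|t-s|)$-stable at time $t$. If $(u_k,z_k)$ is $\e_k$-stable at time $t$ and $\e_k\to0$, then $N(\nabla u_k,z_k)$ is equi-integrable.
\end{lemma}

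\begin{proof}
By measurable selection,
\begin{equation}\label{reduced}
m(t,z)=\inf_{\tilde u\in{\mathcal U}}\Big\{\int_\Om\Psi(t,x,\nabla\tilde u,z)\,dx-\langle l(t),\tilde u\rangle\Big\}\,.
\end{equation}
So $m(t,z)\le C(1+\|z\|_1)$, and the first statement follows from (H1), as $p>1$. The second one holds because only competitors in a bounded set matter, and $\partial_t\En$ is bounded on such sets. For the third one, consider any subsequence along which $u_k\wto u$ and $(\nabla u_k,z_k)$ generates a Young measure $\nu$. We take $\tilde u=u+v_k$ in \eqref{reduced}, with $v_k$ given by the Decomposition Lemma. By (H3) we obtain, along a further subsequence,
$$
\limsup_k\int_\Om W(t,x,\nabla u_k,z_k)\,dx\le\langle\Psi(t,\cdot),\nu\rangle\le\langle W(t,\cdot),\nu\rangle\,.
$$
Hence $W(t,x,\nabla u_k,z_k)$ is equi-integrable, and we conclude by (H1).
\end{proof}

The next lemma shows that the incremental problems pass to the limit. This is the only point where completeness is used.

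\begin{lemma}\label{increment}
Let $(\nabla w_k,\nabla u_k,z_k)$ be an admissible sequence generating a state $\nu$. Then $m(t,\nu)\le\liminf_km(t,z_k)$. If, in addition, $\nabla w_k$ generates a complete Young measure and $w_k$ resolves $z_k$, then $m(t,z_k)\to m(t,\nu)$.
\end{lemma}

\begin{proof}
Let $(\tilde u_k,\tilde z_k)$ attain $m(t,z_k)$ up to $1/k$. This sequence is bounded. Along a subsequence that realizes the lower limit, $(\nabla w_k,\nabla u_k,z_k,\nabla\tilde u_k,\tilde z_k)$ generates a Young measure $\gamma$. It is a transition, by the Decomposition Lemma and by a truncation of $\tilde z_k$. The first statement follows from the lower semicontinuity of the integrals of $W$ and $H$ with respect to narrow convergence.

Conversely, let $\gamma$ be a transition from $\nu$ to $\tilde\nu$, generated by some admissible sequence $(\nabla\hat w_k,\nabla\hat u_k,\hat z_k,\nabla\tilde u_k,\tilde z_k)$, and let $\tilde u$ be the weak limit of $\tilde u_k$. We apply Definition~\ref{defcomplete} to $\hat w_k$ and to the $p$-oscillation $\tilde u_k-\tilde u$. We obtain a $p$-oscillation $v_k$, vanishing on $\partial\Om$, such that $(\nabla w_k,\nabla\tilde u+\nabla v_k)$ and $(\nabla\hat w_k,\nabla\tilde u_k)$ generate the same Young measure. Since both sequences start from $\nu$, the probes $w_k$ and $\hat w_k$ resolve $z_k$ and $\hat z_k$ through the same map. By Remark~\ref{resolved}, $(\nabla\tilde u+\nabla v_k,z_k)$ and $(\nabla\tilde u_k,\hat z_k)$ generate the same Young measure too. Testing \eqref{reduced} with $\tilde u+v_k$ we get
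$$
\limsup_km(t,z_k)\le\langle\Psi(t,x,\tilde F,z),\gamma\rangle-\langle l(t),\tilde u\rangle\le\En(t,\tilde\nu)+\langle H,\gamma\rangle\,,
$$
where $(F,z)$ and $(\tilde F,\tilde z)$ are the two pairs of variables of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{evolution}]
Let $(u_k,z_k)$ be $\e_k$-evolutions as in (a). By Lemma~\ref{apriori} their norms, energies, and dissipations are uniformly bounded.

\medskip\noindent
{\it Step 1. Choice of the probes.\/}
By Helly's Theorem we may assume that $\Diss(z_k;0,t)$ converges for every $t$ to a nondecreasing function. Let $\Theta_0$ be a countable dense subset of $[0,T]$ containing its discontinuity points. We apply Theorem~\ref{completion} to $y_k:=(z_k(s))_{s\in\Theta_0}$. For $s<t$ we have $c\|z_k(t)-z_k(s)\|_1\le\Diss(z_k;0,t)-\Diss(z_k;0,s)$. By Remark~\ref{resolved} the probes therefore resolve $z_k(t)$ for every $t\in[0,T]$.

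\medskip\noindent
{\it Step 2. Convergence of the powers.\/}
We adapt an argument of \cite{DFT}. Let
$$
e_k(t):=\En(t,u_k(t),z_k(t))+\Diss(z_k;0,t)\,,\qquad\pi_k(t):=\partial_t\En(t,u_k(t),z_k(t))\,.
$$
For $s<t$ we test the stability at time $s$ with the pair at time $t$. This gives
\begin{equation}\label{lower}
e_k(t)-e_k(s)\ge(t-s)\big(\pi_k(t)-\tilde\omega(t-s)\big)-\e_k\,,
\end{equation}
with a modulus of continuity $\tilde\omega$ independent of $k$. So $e_k(t)+Ct$ differs by at most $\e_k$ from a nondecreasing function. Passing to a subsequence, $e_k\to e$ pointwise, with $e(t)+Ct$ nondecreasing. Let $\pi:=\limsup_k\pi_k$. By \eqref{lower} we have $\dot e\ge\pi$ a.e., and the energy inequality yields
$$
\int_0^T\pi\,dt\le e(T)-e(0)\le\liminf_k\int_0^T\pi_k\,dt\,.
$$
As $(\pi_k-\pi)^+\to0$ pointwise and boundedly, it follows that $\pi_k\to\pi$ in $L^1(0,T)$. We pass to a last subsequence, along which $\pi_k\to\pi$ a.e.

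\medskip\noindent
{\it Step 3. Proof of {\rm(a)}.\/}
The systems $\mu^k$ have a cluster point by the theorems of Prokhorov and Tychonoff. Let $\mu$ be any of them. Each $\mu_J$ is generated by a subsequence, and is admissible by Lemma~\ref{apriori}. Along this subsequence the energies and the powers at the times of $J$ converge to those of $\mu$. Hence $\mu_t$ is stable by Step~1 and Lemma~\ref{increment}, and $\partial_t\En(t,\mu_t)=\pi(t)$ for a.e.\ $t$.

Let $\bar e(t)$ be the left-hand side of \eqref{balance}. Taking for $J$ a partition of $[0,t]$ and using the lower semicontinuity of $H$, we obtain $\bar e(t)\le\bar e(0)+\int_0^t\pi$. On the other hand, we can test the stability of $\mu_s$ with the transition $\mu_{st}$. This gives \eqref{lower} for $\bar e$ and $\partial_t\En(t,\mu_t)$, without $\e_k$. As in Step~2 we deduce $\bar e(t)\ge\bar e(0)+\int_0^t\pi$, and \eqref{balance} is proved.

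Note that we may add any other family of probes to the one chosen in Step~1. Indeed, a transition from the enlarged state projects onto a transition from the original one, so that stability is preserved.

\medskip\noindent
{\it Step 4. Proof of {\rm(b)}.\/}
By the first part of Lemma~\ref{increment}, every admissible sequence generating a stable state is $o(1)$-stable. By Lemma~\ref{apriori} the moments $\langle N,\mu_t\rangle$, and hence $\pi(t):=\partial_t\En(t,\mu_t)$, are bounded. Let $J\subset\Theta$ be finite and let $\e>0$. There exists a partition $0=t_0<\dots<t_r=T$ containing $J$, with mesh less than $\e$, such that
\begin{equation}\label{riemann}
\sum_i\int_{t_{i-1}}^{t_i}|\pi(s)-\pi(t_{i-1})|\,ds\le\e\,.
\end{equation}
It suffices to add to $J\cup\{0,T\}$ the points of $a+h\Z$, with $h$ small, and to average with respect to $a$. Let $(\nabla w_k,(\nabla u^i_k,z^i_k)_i)$ be an admissible sequence generating $\mu_{t_0\dots t_r}$. We may assume that
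\begin{equation}\label{recovery}
\HH(z_k^{i-1},z_k^i)\to\langle H,\mu_{t_{i-1}t_i}\rangle\qquad\text{for every }i\,.
\end{equation}
To see this, let $\zeta$ be the limit law of $(z_k^0,\dots,z_k^r)$. We cover $Z^{r+1}$, up to a set of small $\zeta$-measure, by finitely many disjoint sets with small diameter, positive measure, and negligible boundary. We send each of them to one of its points where $\sum_iH(z^{i-1},z^i)$ does not exceed its mean value on that set. We send the rest to a fixed point of the diagonal. Composition with this map changes the sequence little in $L^p$, by equi-integrability. It makes the limit of $\sum_i\HH(z_k^{i-1},z_k^i)$ at most $\sum_i\langle H,\mu_{t_{i-1}t_i}\rangle$. A diagonal argument and lower semicontinuity give \eqref{recovery}.

Let $(u_k(t),z_k(t)):=(u^i_k,z^i_k)$, where $i$ is the largest index with $t_i\le t$. By Lemma~\ref{apriori} this map is $(C\e+o(1))$-stable at every time. By \eqref{balance}, \eqref{riemann}, and \eqref{recovery} it satisfies the energy inequality at the times $t_i$, with an error $\e+T\tilde\omega(\e)+o(1)$. The error does not change between two consecutive times. We conclude by a diagonal argument, letting $\e\to0$ and $J\nearrow\Theta$.

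\medskip\noindent
{\it Step 5. Proof of {\rm(c)}.\/}
In both cases $\nu$ is generated by a family of probes $w_k^0$ and by pairs $(u_k^0,z_k^0)$ which are $o(1)$-stable at time $0$. For $i=1,\dots,k$ let $t_i:=iT/k$, and let $(u^i_k,z^i_k)$ satisfy
$$
\En(t_i,u_k^i,z_k^i)+\HH(z_k^{i-1},z_k^i)\le m(t_i,z_k^{i-1})+k^{-2}\,.
$$
By the triangle inequality this pair is $k^{-2}$-stable at time $t_i$. Moreover $m(t_i,z_k^{i-1})\le\En(t_i,u_k^{i-1},z_k^{i-1})$. Summing over $i$ and using Lemma~\ref{apriori}, we see that the piecewise constant interpolations are $\e_k$-evolutions, with $\e_k\to0$. We apply (a), adding $w_k^0$ to the probes as explained at the end of Step~3.
\end{proof}

We conclude with an example which shows that the hidden variables cannot be omitted.

\begin{remark}\label{example}
Let $\Om=(0,1)^2$, $m=1$, $p=2$, $T=\frac13$, and $Z=\{-1,0,1\}$, with $u=0$ on $\{x_1=0\}$. We take
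$$
W(F,z)=\tfrac12(2+z)|F|^2+1-z^2\,,\quad H(z,\tilde z)=|z-\tilde z|\,,\quad\langle l(t),u\rangle=2t\int_\Om\partial_1u\,dx\,.
$$
Let $u(t):=tx_1$, $z_k(0):=0$, and $z_k(t):={\rm sign}\sin(2\pi kx_2)$ for $t>0$. The energy is $1$ at time $0$ and $-t^2$ afterwards, and the energy balance holds exactly. For $t\le T$, for the values $z$ taken by $z_k(t)$, and for all $F$ and $\tilde z$, we have
$$
W(F,\tilde z)+|z-\tilde z|\ge W(te_1,z)+(2+z)t\,(F_1-t)\,.
$$
Hence a competitor $(\tilde u,\tilde z)$ gains at most $t\,|\int_{\{x_1=1\}}z_k(t)(\tilde u-u(t))\,dx_2|$. By the compactness of the trace operator this tends to $0$ uniformly on bounded sets. So we have $\e_k$-evolutions, with $\e_k\to0$.

Without hidden variables, the whole limit system is also generated by $u(t)$ and by the sequence $\hat z_k(t)$ obtained by replacing $x_2$ with $x_1$. Along $\hat z_k(t)$, for $t>0$, the functions $\tilde u_k(x_1)$ with $\partial_1\tilde u_k=2t/(2+\hat z_k(t))$ have energy $-\frac43t^2<-t^2$, and no dissipation is needed to reach them. Thus the limit is unstable at every positive time, and Theorem~\ref{evolution}(a) fails for systems indexed only by time.
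\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb-Mue} Alberti G., M\"uller S.: A new approach to variational problems with multiple scales. {\it Comm. Pure Appl. Math.} {\bf 54} (2001), 761--825.

\bibitem{AFHL} Albeverio S., Fenstad J.E., H\o egh-Krohn R., Lindstr\o m T.: {\it Nonstandard Methods in Stochastic Analysis and Mathematical Physics}. Academic Press, Orlando, 1986.

\bibitem{Bal-Jam} Ball J.M., James R.D.: Incompatible sets of gradients and metastability. {\it Arch. Ration. Mech. Anal.} {\bf 218} (2015), 1363--1416.

\bibitem{Con-Ort} Conti S., Ortiz M.: Minimum principles for the trajectories of systems governed by rate problems. {\it J. Mech. Phys. Solids} {\bf 56} (2008), 1885--1904.

\bibitem{Con-The} Conti S., Theil F.: Single-slip elastoplastic microstructures. {\it Arch. Ration. Mech. Anal.} {\bf 178} (2005), 125--148.

\bibitem{DDMM} Dal Maso G., DeSimone A., Mora M.G., Morini M.: Time-dependent systems of generalized Young measures. {\it Netw. Heterog. Media} {\bf 2} (2007), 1--36.

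\bibitem{DDMM2} Dal Maso G., DeSimone A., Mora M.G., Morini M.: Globally stable quasistatic evolution in plasticity with softening. {\it Netw. Heterog. Media} {\bf 3} (2008), 567--614.

\bibitem{DFT} Dal Maso G., Francfort G.A., Toader R.: Quasistatic crack growth in nonlinear elasticity. {\it Arch. Ration. Mech. Anal.} {\bf 176} (2005), 165--225.

\bibitem{DM-Mod} Dal Maso G., Modica L.: Nonlinear stochastic homogenization and ergodic theory. {\it J. Reine Angew. Math.} {\bf 368} (1986), 28--42.

\bibitem{Fia} Fiaschi A.: A Young measures approach to quasistatic evolution for a class of material models with nonconvex elastic energies. {\it ESAIM Control Optim. Calc. Var.} {\bf 15} (2009), 245--278.

\bibitem{FKS} Fiaschi A., Knees D., Stefanelli U.: Young-measure quasi-static damage evolution. {\it Arch. Ration. Mech. Anal.} {\bf 203} (2012), 415--453.

\bibitem{FMP} Fonseca I., M\"uller S., Pedregal P.: Analysis of concentration and oscillation effects generated by gradients. {\it SIAM J. Math. Anal.} {\bf 29} (1998), 736--756.

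\bibitem{Fra-Gar} Francfort G.A., Garroni A.: A variational view of partial brittle damage evolution. {\it Arch. Ration. Mech. Anal.} {\bf 182} (2006), 125--152.

\bibitem{FJM} Friesecke G., James R.D., M\"uller S.: A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. {\it Comm. Pure Appl. Math.} {\bf 55} (2002), 1461--1506.

\bibitem{Gar-Lar} Garroni A., Larsen C.J.: Threshold-based quasi-static brittle damage evolution. {\it Arch. Ration. Mech. Anal.} {\bf 194} (2009), 585--609.

\bibitem{Kin-Ped} Kinderlehrer D., Pedregal P.: Gradient Young measures generated by sequences in Sobolev spaces. {\it J. Geom. Anal.} {\bf 4} (1994), 59--90.

\bibitem{Mey} Meyers N.G.: An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. {\it Ann. Scuola Norm. Sup. Pisa (3)} {\bf 17} (1963), 189--206.

\bibitem{Mie} Mielke A.: Deriving new evolution equations for microstructures via relaxation of variational incremental problems. {\it Comput. Methods Appl. Mech. Engrg.} {\bf 193} (2004), 5095--5127.

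\bibitem{MRS} Mielke A., Roub\'\i\v cek T., Stefanelli U.: $\Gamma$-limits and relaxations for rate-independent evolutionary problems. {\it Calc. Var. Partial Differential Equations} {\bf 31} (2008), 387--416.

\bibitem{MTL} Mielke A., Theil F., Levitas V.I.: A variational formulation of rate-independent phase transformations using an extremum principle. {\it Arch. Ration. Mech. Anal.} {\bf 162} (2002), 137--177.

\bibitem{NTV} Nazarov F., Treil S., Volberg A.: The $Tb$-theorem on non-homogeneous spaces. {\it Acta Math.} {\bf 190} (2003), 151--239.

\bibitem{Nec} Ne\v cas J.: Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives. {\it \'Equations aux D\'eriv\'ees Partielles}, Presses Univ. Montr\'eal, 1966, 102--128.

\bibitem{Ort} Ortiz M.: Microstructure evolution as a game. Preprint arXiv:2608.26484 (2026).

\bibitem{Res} Reshetnyak Yu.G.: {\it Space Mappings with Bounded Distortion}. Amer. Math. Soc., Providence, 1989.

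\bibitem{Rob} Robinson A.: {\it Complete Theories}. North-Holland, Amsterdam, 1956.

\bibitem{Sve} \v Sver\'ak V.: On Tartar's conjecture. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 10} (1993), 405--412.

\bibitem{Tar} Tartar L.: H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 193--230.

\bibitem{The} Theil F.: Relaxation of rate-independent evolution problems. {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 132} (2002), 463--481.

\bibitem{Zha} Zhang K.: A construction of quasiconvex functions with linear growth at infinity. {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 19} (1992), 313--326.

\end{thebibliography}

\end{document}
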